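\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\Large \bf Uniqueness of solutions to the logarithmic and $L_p$ Minkowski problems for rough data near a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
{\bf Abstract:} We show that, in every dimension and with no symmetry assumption, the logarithmic Minkowski problem has exactly one solution for every measure that is weakly close to the spherical Lebesgue measure. The measure may be singular, or even discrete. The same holds for the $L_p$ Minkowski problem with $0<p<1$. For $-1<p<0$ we prove uniqueness for densities close to $1$ in $L^q$, $q>1/(1+p)$, and for $-n<p\leq-1$ for densities close to $1$ in $L^\infty$. Examples show that these thresholds cannot be lowered.
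\end{minipage}
\end{center}

\section{\bf Introduction}

Throughout, $n\geq2$, $B$ is the unit ball of $\R^n$, and $\sigma$ is the $(n-1)$-dimensional Hausdorff measure on $\Sp=\partial B$. We write $\mathcal{K}^n$ for the class of convex bodies (compact convex sets with interior points) containing the origin $o$, possibly on the boundary. The support function and the surface area measure of $K$ are denoted by $h_K$ and $S_K$. For $p<1$ and $K\in\mathcal{K}^n$, Lutwak's $L_p$ surface area measure \cite{Lut} is
\[
dS_{p,K}=h_K^{1-p}\,dS_K .
\]
In particular, $\frac1nS_{0,K}$ is the cone-volume measure of $K$.

\medskip
\noindent{\bf $L_p$ Minkowski problem.} Given a finite Borel measure $\mu$ on $\Sp$, determine all $K\in\mathcal{K}^n$ with
\begin{equation}\label{eq}
S_{p,K}=\mu .
\end{equation}

The case $p=0$ is the logarithmic Minkowski problem \cite{BLYZ}. For $\mu=f\sigma$, (\ref{eq}) is the weak form of the Monge-Amp\`ere equation
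\begin{equation}\label{MA}
h_K^{1-p}\det(\nabla^2h_K+h_KI)=f .
\end{equation}
Its solutions are the self-similar shrinking solutions of the flow with normal speed $(f(\nu)\kappa)^{1/(1-p)}$, where $\nu$ is the outer normal and $\kappa$ is the Gauss curvature.

For $f=1$ and $-n<p<1$ the only solution is $B$, by the work of Firey \cite{Fir}, Andrews \cite{An1,An2}, and Brendle, Choi and Daskalopoulos \cite{BCD}. For general smooth positive $f$ there may be several solutions, already when $n=2$ and $p=0$ \cite{Yag}. Chen, Feng and Liu \cite{CFL} proved uniqueness for $n=3$ and $p=0$ when $\|f-1\|_{C^\alpha}$ is small; the symmetric case had been treated in \cite{CHLL}. Their theorem was extended to all $n$ and $0\leq p<1$ by B\"or\"oczky and Saroglou \cite{BS}, and Hu and Ivaki \cite{HI1} gave a second proof for $p=0$. B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS} then reached $-1<p<1$. All these theorems assume that $f$ is close to $1$ in a H\"older norm. The question for the full range $-n<p<1$ is raised in \cite{BS}.

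In another direction, the recent proof of the logarithmic Brunn-Minkowski inequality \cite{OAI} was extended by Liu, Sun and Xiong \cite{LSX}, who settled uniqueness for $p\geq0$ among bodies with centroid at $o$. A solution of (\ref{eq}) need not have its centroid at $o$, so this does not decide uniqueness in $\mathcal{K}^n$. We do not use these two papers.

Here we remove all continuity assumptions on the data and cover the whole range $-n<p<1$. Put
\[
\|\mu-\sigma\|_*=\sup\Big\{\int\varphi\,d(\mu-\sigma):\ |\varphi|\leq1,\ {\rm Lip}(\varphi)\leq1\Big\}.
\]
This distance metrizes the weak convergence of finite measures on $\Sp$.

\medskip
{\it \noindent{\bf Theorem 1.1.} Let $n\geq2$ and $-n<p<1$. If $-1<p<0$, fix also $q>\frac1{1+p}$. There is $\epsilon_0>0$, depending only on these parameters, with the following property. Let $\mu$ be a finite Borel measure on $\Sp$ such that, for some $\epsilon\leq\epsilon_0$,
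\begin{itemize}
\item[\rm(i)] $\|\mu-\sigma\|_*\leq\epsilon$, if $0\leq p<1$;
\item[\rm(ii)] $\mu=f\sigma$ and $\|f-1\|_{L^q}\leq\epsilon$, if $-1<p<0$;
\item[\rm(iii)] $\mu=f\sigma$ and $\|f-1\|_{L^\infty}\leq\epsilon$, if $-n<p\leq-1$.
\end{itemize}
Then (\ref{eq}) has exactly one solution $K\in\mathcal{K}^n$, and $o$ is an interior point of $K$.}

\medskip
{\it \noindent{\bf Remark 1.} Part (i) strengthens the theorem of \cite{CFL} even for $n=3$, $p=0$. It applies to densities that are close to $1$ only in $L^1$, and to rapidly oscillating densities of large amplitude. It therefore gives uniqueness of self-similar solutions for the corresponding anisotropic Gauss curvature flows. It also applies to all sufficiently fine discretizations of $\sigma$, for which the solution is a polytope. To our knowledge, part (iii) is new even when $\|f-1\|_{C^\alpha}$ is small.}

\medskip
Uniqueness fails for $\mu=\sigma$ at both ends of the range: translates of $B$ are solutions for $p=1$, and centred ellipsoids of volume $V(B)$ are solutions for $p=-n$. The next theorem shows that the division into three regimes is also forced.

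\medskip
{\it \noindent{\bf Theorem 1.2.} Let $-n<p<0$ and $1\leq q<\infty$ satisfy $(1+p)q<1$. For every $\epsilon>0$ there is an even positive $f\in C^\infty(\Sp)$ with $\|f-1\|_{L^q}<\epsilon$ for which (\ref{MA}) has two different origin-symmetric solutions.}

\medskip
Thus (i) is false for every $p\in(-n,0)$, which can also be seen from the non-uniqueness theorem of \cite{BS}. The number $1/(1+p)$ in (ii) cannot be lowered, and $L^\infty$ in (iii) cannot be replaced by any $L^q$ with $q<\infty$.

As in \cite{CFL}, the proof of Theorem 1.1 combines an a priori estimate with a local uniqueness statement. Let $d$ denote the Hausdorff distance.

\medskip
{\it \noindent{\bf Lemma 1.} Let $n,p,q$ be as in Theorem 1.1. For every $\delta>0$ there is $\epsilon>0$ such that, if $\mu$ satisfies the relevant condition (i), (ii) or (iii), then every solution $K\in\mathcal{K}^n$ of (\ref{eq}) has $d(K,B)<\delta$.}

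\medskip
{\it \noindent{\bf Lemma 2.} Let $-n<p<1$. There is $\delta=\delta(n,p)\in(0,1)$ such that any two convex bodies with $d(K,B)<\delta$, $d(L,B)<\delta$ and $S_{p,K}=S_{p,L}$ are equal.}

\medskip
Lemma 2 is the main new step. In \cite{CFL} local uniqueness comes from Schauder estimates and the inverse function theorem, which are unavailable for rough data. We instead integrate the second variation of the volume along $(1-t)K+tL$. Two facts make this work. The spectral gap of the ball persists in a Hausdorff neighbourhood, and the surface area measures along the segment dominate almost all of $S_K$. The spectral approach to local uniqueness is due to Kolesnikov and Milman \cite{KM}. The compactness argument for the gap (radial coordinates, a bound on the variation of $\zeta|\zeta|$, and a dual form of the energy) appears in Hu and Ivaki \cite{HI2}, for the even spectrum of polytopes converging to a polytope.

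For $p\geq-1$ we prove Lemma 1 by adapting the blow-down argument of \cite{CFL,BS}; it ends with a non-existence theorem of Saroglou \cite{Sar}. For $p<-1$ we use an integral inequality of Ivaki and Milman \cite{IM}, which was applied to stability for $p=0$ in \cite{HI1}. Our solutions may be non-smooth and may have $o$ on the boundary, so we derive the form we need directly from projective deformations of $K$.

\medskip
{\it \noindent{\bf Remark 2.} The constant $\epsilon_0$ comes from compactness and is not explicit. We do not decide the borderline case $q=1/(1+p)$, $-1<p<0$.}

\medskip
Section 2 collects the known results that we use. Lemma 1 is proved in Section 3, Lemma 2 and Theorem 1.1 in Section 4, and Theorem 1.2 in Section 5.

\section{\bf Preliminaries}

Our reference for convex bodies is Schneider \cite{Sch}. Integrals without a domain are over $\Sp$. We write $\nabla$ and $\Delta$ for the spherical gradient and Laplacian, $D$ for the Euclidean gradient, and $u=(u_1,u')\in\R\times\R^{n-1}$. A body is called smooth if its boundary is $C^\infty$ with positive curvature.

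The measure $S_K$ depends weakly continuously on $K$, and hence so does $S_{p,K}$ on $\mathcal{K}^n$ for $p<1$. We have
\begin{equation}\label{basic}
\int u\,dS_K(u)=0,\qquad \int h_K\,dS_K=nV(K),
\end{equation}
and Minkowski's inequality
\begin{equation}\label{Mink}
\int h_L\,dS_K\geq nV(K)^{\frac{n-1}n}V(L)^{\frac1n}.
\end{equation}
By Minkowski's theorem, a finite measure with barycentre $o$ that is not concentrated on a great subsphere is the surface area measure of a convex body. This body is unique up to translation, and is a polytope if the measure has finite support. If $K_j,K$ are convex bodies and $S_{K_j}\to S_K$ weakly, then suitable translates of $K_j$ converge to $K$ \cite[Sections 8.2 and 8.5]{Sch}.

For $T\in GL(n)$ and a continuous $1$-homogeneous $\psi$ one has $\int\psi\,dS_{TK}=|\det T|\int\psi(T^{-t}u)\,dS_K$. Since $h_{TK}(T^{-t}u)=h_K(u)$, it follows that
\begin{equation}\label{lin}
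\int\varphi\,dS_{p,TK}=|\det T|\int\varphi(T^{-t}u)\,dS_{p,K}(u)
\end{equation}
for every $p$-homogeneous Borel function $\varphi$ that is bounded on $\Sp$.

Mixed volumes are continuous, and extend multilinearly to differences $g$ of support functions. For such $g$ and a convex body $M$, put
\[
Q_M(g)=-n(n-1)V(g,g,M,\dots,M).
\]
If $K_t=(1-t)K+tL$, $g=h_L-h_K$ and $v(t)=V(K_t)$, then
\begin{equation}\label{var}
v'(t)=\int g\,dS_{K_t},\qquad v''(t)=-Q_{K_t}(g).
\end{equation}

If $F$ is locally Lipschitz and $k$-homogeneous on $\R^n\setminus\{o\}$, and $e\in\Sp$, then
\begin{equation}\label{ibp}
\int\partial_eF\,d\sigma=(k+n-1)\int(u\cdot e)F\,d\sigma .
\end{equation}
Indeed, $\partial_eF=\nabla F\cdot\nabla(u\cdot e)+k(u\cdot e)F$ and $\Delta(u\cdot e)=-(n-1)u\cdot e$.

Finally, we need the following existence and rigidity theorems.

\medskip
{\it \noindent{\bf Theorem A.} For a non-zero finite Borel measure $\mu$, equation (\ref{eq}) has a solution in $\mathcal{K}^n$ in each of the following cases:
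\begin{itemize}
\item $0<p<1$, and $\mu$ is not concentrated on a great subsphere {\rm\cite{CLZ1}};
\item $p=0$, and $\mu(E\cap\Sp)<\frac{\dim E}{n}\mu(\Sp)$ for all subspaces $E$ with $0<\dim E<n$ {\rm\cite{CLZ2}};
\item $-n<p<0$, and $\mu=f\sigma$ with $0\leq f\in L^{n/(n+p)}$ {\rm\cite{BBCY}}.
\end{itemize}}

For a subspace $E\neq\{o\}$, let $\sigma_E$ be the $(\dim E-1)$-dimensional Hausdorff measure on $E\cap\Sp$.

\medskip
{\it \noindent{\bf Theorem B.} Let $-n<p<1$, $K\in\mathcal{K}^n$ and $S_{p,K}=c\,\sigma_E$ with $c>0$. Then $E=\R^n$, and $K$ is a ball centred at $o$.}

\medskip
That $E=\R^n$ is the main theorem of \cite{Sar}. A remark at the end of that paper shows that $o$ is then an interior point. Hence $K$ is smooth by Caffarelli's theory \cite{Caf}, and it is a centred ball by \cite{BCD} (by \cite{An2} if $n=2$).

\section{\bf A priori estimate}

{\bf Proof of Lemma 1.} Let $\mu_j$ satisfy the hypothesis with $\epsilon=\epsilon_j\to0$, and let $S_{p,K_j}=\mu_j$. For $p<0$ write $\mu_j=f_j\sigma$. It suffices to show that a subsequence of $K_j$ converges to $B$.

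\medskip
\noindent{\bf CASE I: $-1\leq p<1$.} The hypotheses are invariant under rotations. We may therefore assume that the John ellipsoid of $K_j$ is a translate of $a_jA_jB$, where $a_j>0$ and $A_j$ is diagonal, with positive non-increasing entries of which the first is $1$. The body
\[
L_j=(a_jA_j)^{-1}K_j
\]
contains $o$ and a unit ball, and has diameter at most $2n$. After passing to a subsequence, $L_j\to L\in\mathcal{K}^n$ and $A_j\to A$. Let $E\ni e_1$ be the range of $A$. By (\ref{lin}), for $p$-homogeneous $\varphi$,
\begin{equation}\label{push}
\int\varphi\,dS_{p,L_j}=c_j\int\varphi(A_ju)\,d\mu_j(u),\qquad c_j=\frac{a_j^{p-n}}{\det A_j}.
\end{equation}
Moreover $S_{p,L_j}\to S_{p,L}$ weakly, and $S_{p,L}\neq0$ by (\ref{basic}).

\medskip
{\bf Subcase i: $p=-1$ and $\dim E=1$.} We show that this cannot occur. Here $A_ju=(u_1,A_j'u')$ with $A_j'\to0$. As $\int|u_1|^{-1}d\sigma=\infty$, Fatou's lemma gives $\int|A_ju|^{-1}d\mu_j\to\infty$. Taking $\varphi=|\cdot|^{-1}$ in (\ref{push}), we get $c_j\to0$.

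Fix $\eta>0$ and let $\omega_\eta=\{u\in\Sp:|u'|>\eta\}$. If $A_ju/|A_ju|\in\omega_\eta$, then $|u_1|<|A_j'u'|/\eta$. Hence, for large $j$,
\[
S_{p,L_j}(\omega_\eta)\leq2c_j\int_{\{|u_1|<|A_j'u'|/\eta\}}\frac{d\sigma}{|A_j'u'|}\leq\frac{C(n)c_j}{\eta}.
\]
For the last step, write $u=(s,\sqrt{1-s^2}\,\theta)$ with $\theta\in\mathbb{S}^{n-2}$ and integrate first in $s$, noting that $|s|<|A_j'\theta|/\eta\leq\frac12$ on the domain.

Since $\omega_\eta$ is open, $S_{p,L}(\omega_\eta)=0$. So $S_{p,L}$ is concentrated on $\{\pm e_1\}$. It is also even, because (\ref{push}) gives $S_{p,L_j}(-\omega)\leq\frac{1+\epsilon_j}{1-\epsilon_j}S_{p,L_j}(\omega)$ for all Borel sets $\omega$. Thus $S_{p,L}$ is a positive multiple of $\sigma_E$, contrary to Theorem B.

\medskip
{\bf Subcase ii: $p>-1$ or $\dim E\geq2$.} We claim that, if $\varphi$ is $p$-homogeneous and continuous on $\Sp$, then
\begin{equation}\label{conv}
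\int\varphi(A_ju)\,d\mu_j\to\int\varphi(Au)\,d\sigma .
\end{equation}
We have $|u_1|\leq|A_ju|\leq1$, so $\varphi(A_ju)\to\varphi(Au)$ uniformly on $\{|u_1|\geq s\}$ for each $s>0$.

If $p\geq0$, the integrands are uniformly bounded, and $\limsup\mu_j\{|u_1|\leq s\}\leq\sigma\{|u_1|\leq s\}$, which tends to $0$ with $s$. So (\ref{conv}) follows from the weak convergence $\mu_j\to\sigma$.

If $-1<p<0$, the integrands are bounded by $C|u_1|^p$. This function lies in $L^{q'}$, where $q'$ is the conjugate exponent, because $q>1/(1+p)$. H\"older's inequality lets us replace $\mu_j$ by $\sigma$, and dominated convergence applies.

If $p=-1$ and $\dim E\geq2$, the integrands are bounded by $C(u_1^2+u_2^2)^{-1/2}\in L^1$, and we conclude in the same way. This proves (\ref{conv}).

Taking $\varphi=|\cdot|^p$ in (\ref{push}) and (\ref{conv}) shows that $c_j\to c\in(0,\infty)$. Hence $\int\varphi\,dS_{p,L}=c\int\varphi(Au)\,d\sigma$. Let $P$ be the orthogonal projection onto $E$ and $T=A+I-P$. Then $T$ is invertible and $T^{-t}A=P$, so (\ref{lin}) gives
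\[
\int\varphi\,dS_{p,TL}=c\det T\int\varphi(Pu)\,d\sigma .
\]
Thus $S_{p,TL}$ is concentrated on $E$ and invariant under the orthogonal group of $E$. It is therefore a positive multiple of $\sigma_E$, and Theorem B gives $E=\R^n$. Now $a_j^{p-n}\to c\det A>0$, so $K_j=a_jA_jL_j$ converges to some $K\in\mathcal{K}^n$. We have $S_{p,K}=\sigma$, and $K=B$ by Theorem B.

\medskip
\noindent{\bf CASE II: $-n<p<-1$.} We first consider one solution $K$ of $S_{p,K}=f\sigma$, where $|f-1|\leq\epsilon<1$. Write $h=h_K$. Since $f>0$, we have $h>0$ $\sigma$-almost everywhere, and $h\,dS_K=fh^p\,d\sigma$. In particular $h^p\in L^1(\sigma)$, and
\[
d\pi=\frac{fh^p\,d\sigma}{nV(K)}
\]
is a probability measure. Almost everywhere, $X=Dh=\nabla h+hu$ exists and is the only point of $\partial K$ with normal $u$. Put
\[
I_0=\int h^{p+2}d\sigma,\qquad I_1=\int h^p|\nabla h|^2d\sigma,\qquad \gamma=\frac{n+p}{n-1}\in(0,1).
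\]
Both integrals are finite. We shall prove that
\begin{equation}\label{goal}
\gamma(1-\gamma)I_1\leq2\epsilon(I_0+I_1).
\end{equation}

Fix $e\in\Sp$ and write $X_e=X\cdot e$, $u_e=u\cdot e$. For small $|t|$ let $K^t$ be the image of $K$ under the projective map $x\mapsto x/(1-te\cdot x)$. It is a convex body, and its support function $h_t$ satisfies $h/2\leq h_t\leq2h$. With $w_t=(1-tX_e)^{-1}$ we have $w_tX\in K^t$, so
\begin{equation}\label{pos}
h_t-hw_t\geq0 .
\end{equation}
By the divergence theorem,
\begin{align*}
V(K^t)&=\int_K\frac{dx}{(1-te\cdot x)^{n+1}}\\
&=\frac1n\int_{\partial K}\frac{x\cdot\nu\,d\mathcal{H}^{n-1}}{(1-te\cdot x)^{n}}=V(K)\int w_t^n\,d\pi .
\end{align*}
In the last step we used that $h\,dS_K$ is absolutely continuous, so that $x=X(\nu(x))$ almost everywhere for the measure $x\cdot\nu\,d\mathcal{H}^{n-1}$.

Since $h_t$ vanishes where $h$ does, $\int h_t\,dS_K=\int h_th^{p-1}f\,d\sigma$. Applying (\ref{Mink}) with $L=K^t$, and using (\ref{pos}), we obtain
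\begin{align}
\frac{1+\epsilon}{nV(K)}\int(h_t-hw_t)h^{p-1}d\sigma
&\geq\Big(\int w_t^n\,d\pi\Big)^{1/n}-\int w_t\,d\pi\nonumber\\
&=\frac{n-1}2\,t^2\,{\rm Var}_\pi(X_e)+O(t^3).\label{second}
\end{align}

To expand the left side, let $G(t)=\int h_th^{p-1}d\sigma$. The definition of $K^t$ gives $h_t(u)=h(u+th_t(u)e)$. The projective maps form a one-parameter group, so more generally
\[
h_{t+s}(u)=h_t\big(u+sh_{t+s}(u)e\big).
\]
Consequently $|h_{t+s}-h_t|\leq C|s|h$, with $C$ depending on $K$, and $\partial_th_t=h_t\partial_eh_t$ at every $u$ where $h_t$ is differentiable. By dominated convergence and (\ref{ibp}) with $F=h_t^2h^{p-1}$,
\begin{align}
2G'(t)&=\int\partial_e(h_t^2)\,h^{p-1}d\sigma\nonumber\\
&=(n+p)\int u_eh_t^2h^{p-1}d\sigma+(1-p)\int X_eh_t^2h^{p-2}d\sigma .\label{G1}
\end{align}
If $h$ has zeros, one applies (\ref{ibp}) to $h_t^2(h+s|u|)^{p-1}$ and lets $s\downarrow0$; all integrands are bounded by $Ch^p$. The same bound lets us differentiate (\ref{G1}) at $t=0$:
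\[
G''(0)=(n+p)\int u_eX_eh^{p+1}d\sigma+(1-p)\int X_e^2h^p\,d\sigma .
\]
As $G'(0)=\int X_eh^p\,d\sigma$, we find
\[
\int(h_t-hw_t)h^{p-1}d\sigma=\frac{t^2}2\int\big[(n+p)u_eX_eh-(1+p)X_e^2\big]h^p\,d\sigma+o(t^2).
\]
Insert this in (\ref{second}), let $t\to0$, and sum over an orthonormal basis of vectors $e$. Since $u\cdot X=h$, $|X|^2=h^2+|\nabla h|^2$ and $-(1+p)=(n-1)(1-\gamma)$, the result is
\begin{equation}\label{IM}
(1-\epsilon)\min_{y\in\R^n}\int|X-y|^2h^p\,d\sigma\leq(1+\epsilon)\big(I_0+(1-\gamma)I_1\big).
\end{equation}

At $t=0$, (\ref{G1}) says that $(1+p)\int Xh^p\,d\sigma=(n+p)\int uh^{p+1}d\sigma$. Equivalently, $\int Xh^p\,d\sigma=\gamma\int h^p\nabla h\,d\sigma$. By the Cauchy-Schwarz inequality, the minimum in (\ref{IM}) is
\[
I_0+I_1-\frac{|\int Xh^p\,d\sigma|^2}{\int h^p\,d\sigma}\geq I_0+(1-\gamma^2)I_1 .
\]
This and (\ref{IM}) give (\ref{goal}).

We return to the sequence $K_j$. Let $R_j=\max h_{K_j}$ and $g_j=h_{K_j}/R_j\leq1$. By (\ref{goal}), for large $j$,
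\begin{equation}\label{grad}
\int|\nabla g_j|^2d\sigma\leq\int g_j^p|\nabla g_j|^2d\sigma\leq C\epsilon_j\int g_j^{p+2}d\sigma ,
\end{equation}
where now $C=C(n,p)$. We claim that the last integral stays bounded. This is clear if $p\geq-2$. If $p<-2$, then $\phi_j=g_j^{1+p/2}$ lies in $W^{1,2}(\Sp)$, as the limit of $(g_j+s)^{1+p/2}$ when $s\downarrow0$. Since $K_j/R_j$ contains a unit vector, $g_j\geq\frac12$ on a cap of fixed size, and $\phi_j\leq C$ there. The Poincar\'e inequality and (\ref{grad}) give
\[
\int\phi_j^2\,d\sigma\leq C+C\int|\nabla\phi_j|^2d\sigma\leq C+C\epsilon_j\int\phi_j^2\,d\sigma,
\]
which proves the claim.

Hence $\nabla g_j\to0$ in $L^2$. The $g_j$ are $1$-Lipschitz with maximum $1$, so $g_j\to1$ uniformly, that is, $K_j/R_j\to B$. Then $R_j^{p-n}f_j\sigma=S_{p,K_j/R_j}\to\sigma$, which forces $R_j\to1$. Thus $K_j\to B$. \hfill$\Box$

\section{\bf Proof of Theorem 1.1}

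For the ball, $Q_B(g)=\int(|\nabla g|^2-(n-1)g^2)\,d\sigma$. This is at least $(n+1)\int g^2d\sigma$ when $g$ is orthogonal to the affine functions. We first show that this gap survives rough perturbations of the ball. Put $C_n=n(n+1)/\sigma(\Sp)$ and
\[
\Pi_M(g)=\Big(\int g\,dS_M\Big)^2+\Big|\int gu\,dS_M\Big|^2 .
\]

{\it \noindent{\bf Lemma 4.1.} For every $\eta>0$ there is $\delta>0$ such that, for every convex body $M$ with $d(M,B)<\delta$ and every difference $g$ of support functions,
\begin{equation}\label{gap}
Q_M(g)\geq(n+1-\eta)\int g^2\,dS_M-C_n\Pi_M(g).
\end{equation}}

{\bf Proof.} All terms are continuous in $M$ and in the two bodies defining $g$. So it suffices to treat smooth $M$ and $g$. Let $h=h_M$, $W=\nabla^2h+hI$ and $z=g/h$. The cofactor matrix $U$ of $W$ is divergence free, and hence
\begin{align*}
Q_M(g)&=-\int g\,U^{ij}(g_{ij}+g\delta_{ij})\,d\sigma\\
&=\int\big[hW^{-1}(\nabla z,\nabla z)-(n-1)z^2\big]h\,dS_M .
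\end{align*}

We rewrite this in radial coordinates. Let $N$ be the Minkowski functional of $M$ and $\widetilde W=\nabla^2N+NI>0$. A point $x\in\partial M$ with normal $u$ and direction $\theta=x/|x|$ satisfies
\[
x=Dh(u)=\frac{\theta}{N(\theta)},\qquad \xi:=\frac{u}{h(u)}=DN(\theta).
\]
The metric $dx\cdot d\xi$ on $\partial M$ (the centro-affine metric, cf. \cite{Mil}) therefore equals $W/h$ in the variable $u$, and $\widetilde W/N$ in the variable $\theta$. Also, $h\,dS_M(u)$ corresponds to $N^{-n}d\sigma(\theta)$. With $\zeta(\theta)=z(u(\theta))$ we obtain
\begin{equation}\label{radial}
Q_M(g)=\int\big[N\widetilde W^{-1}(\nabla\zeta,\nabla\zeta)-(n-1)\zeta^2\big]N^{-n}d\sigma .
\end{equation}

Suppose that (\ref{gap}) fails for smooth $M_j\to B$ and smooth $g_j$. Normalize so that $\int\zeta_j^2\,d\sigma=1$. By convexity $N_j\to1$ in $C^1(\Sp)$, so $u_j(\theta)\to\theta$ uniformly. Thus $\int g_j^2\,dS_{M_j}\to1$ and $\Pi_{M_j}(g_j)=\Pi_B(\zeta_j)+o(1)$. By (\ref{radial}),
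\begin{equation}\label{upper}
\mathcal{E}_j:=\int\widetilde W_j^{-1}(\nabla\zeta_j,\nabla\zeta_j)\,d\sigma\leq2n-\eta-C_n\Pi_B(\zeta_j)+o(1).
\end{equation}

We have $|\nabla\zeta_j|^2\leq({\rm tr}\,\widetilde W_j)\,\widetilde W_j^{-1}(\nabla\zeta_j,\nabla\zeta_j)$. After an integration by parts, this gives
\begin{align*}
2\int|\zeta_j||\nabla\zeta_j|\,d\sigma
&\leq\mathcal{E}_j+\int\zeta_j^2\big(\Delta N_j+(n-1)N_j\big)d\sigma\\
&\leq\mathcal{E}_j+(n-1)\max N_j+2\max|\nabla N_j|\int|\zeta_j||\nabla\zeta_j|\,d\sigma .
\end{align*}
As $\max|\nabla N_j|\to0$, the functions $\zeta_j|\zeta_j|$ are bounded in $W^{1,1}(\Sp)$, so a subsequence converges in $L^1$. The inequality $|s-t|^2\leq2\big|s|s|-t|t|\big|$ shows that, along it, $\zeta_j$ converges in $L^2$ to some $\zeta$ with $\|\zeta\|_{L^2}=1$.

For smooth $\psi$,
\[
\mathcal{E}_j\geq2\int\nabla\zeta_j\cdot\nabla\psi\,d\sigma-\int\widetilde W_j(\nabla\psi,\nabla\psi)\,d\sigma .
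\]
Since $\widetilde W_j\to I$ in the sense of distributions, the right side tends to $-\int(2\zeta\Delta\psi+|\nabla\psi|^2)\,d\sigma$. Expand $\zeta=\sum_kY_k$ in spherical harmonics, and take for $\psi$ the partial sums. We get
\begin{align*}
\liminf\mathcal{E}_j&\geq\sum_kk(k+n-2)\|Y_k\|_{L^2}^2\\
&\geq2n-2n\|Y_0\|_{L^2}^2-(n+1)\|Y_1\|_{L^2}^2\geq2n-C_n\Pi_B(\zeta),
\end{align*}
because $\sigma(\Sp)\|Y_0\|_{L^2}^2=(\int\zeta\,d\sigma)^2$ and $\sigma(\Sp)\|Y_1\|_{L^2}^2=n|\int\zeta\theta\,d\sigma|^2$. This contradicts (\ref{upper}). \hfill$\Box$

\medskip
The next lemma is a form of Minkowski's determinant inequality for measures. Statements of this type are known for Monge-Amp\`ere measures; we include a proof that covers singular ones.

\medskip
{\it \noindent{\bf Lemma 4.2.} If $K,L$ are convex bodies and $\lambda$ is a measure with $S_K\geq\lambda$ and $S_L\geq\lambda$, then $S_{(1-t)K+tL}\geq\lambda$ for $0\leq t\leq1$.}

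\medskip
{\bf Proof.} The face of $(1-t)K+tL$ with normal $u$ is the same Minkowski combination of the faces of $K$ and $L$ with normal $u$. By the Brunn-Minkowski inequality in $u^\perp$, its area is at least the smaller of their areas. This proves the lemma for polytopes.

In general, partition $\Sp$ into finitely many Borel sets of diameter at most $1/j$, and choose a point in each. Moving the mass of each set to its chosen point turns $S_K$, $S_L$ and $\lambda$ into discrete measures, and preserves their order. Call the third one $\lambda_j$. To each of the first two add one atom, of mass tending to $0$, so that its barycentre becomes $o$. For large $j$ they are then the surface area measures of polytopes $K_j$ and $L_j$, and after translations $K_j\to K$ and $L_j\to L$. Now let $j\to\infty$ in $S_{(1-t)K_j+tL_j}\geq\lambda_j$. \hfill$\Box$

\medskip
{\bf Proof of Lemma 2.} In this proof $\delta$ is small, and $C$ and the constants in $O(\cdot)$ depend only on $n$ and $p$. Let $g$, $K_t$ and $v$ be as in (\ref{var}). Then $|g|\leq2\delta$ and $d(K_t,B)<\delta$. Put
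\[
\|g\|_t^2=\int g^2\,dS_{K_t},\qquad \Lambda^2=\int_0^1\|g\|_t^2\,dt .
\]
The equation $S_{p,K}=S_{p,L}$ means that $dS_L=(1+g/h_K)^{p-1}dS_K$. Hence
\begin{equation}\label{diff}
dS_K-dS_L=\big(1-p+O(\delta)\big)\,g\,dS_K ,
\end{equation}
where $O(\delta)$ stands for a function bounded by $C\delta$.

In particular $S_L\geq(1-C_1\delta)S_K$ for some $C_1=C_1(n,p)>0$. By Lemma 4.2,
\begin{equation}\label{split}
S_{K_t}=(1-C_1\delta)S_K+\beta_t,\qquad \beta_t\geq0 .
\end{equation}
Every $K_t$ lies between $(1-\delta)B$ and $(1+\delta)B$, so its surface area is $\sigma(\Sp)+O(\delta)$. Therefore $\beta_t(\Sp)\leq C\delta$. From (\ref{split}) we also get
\begin{equation}\label{norms}
\|g\|_0^2\leq(1+C\delta)\|g\|_t^2,\qquad \|g\|_0^2\leq(1+C\delta)\Lambda^2 .
\end{equation}
By the Cauchy-Schwarz inequality, $\int|g|\,d\beta_t\leq C\sqrt\delta\,\|g\|_t$. So for $\ell\in\{1,u_1,\dots,u_n\}$,
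\begin{equation}\label{mom}
\Big|\int g\ell\,dS_{K_t}-\int g\ell\,dS_K\Big|\leq C\sqrt\delta\,\|g\|_t .
\end{equation}

Next we show that $g$ is almost orthogonal to the affine functions. Integrating $u$ against (\ref{diff}), and using (\ref{basic}) and $p\neq1$, we get
\[
\Big|\int gu\,dS_K\Big|\leq C\delta\|g\|_0\leq C\delta\Lambda .
\]
For the mean of $g$ we compute $v(1)-v(0)$ in two ways. By (\ref{basic}) and the equation,
\[
n\big(v(1)-v(0)\big)=\int(h_L^p-h_K^p)h_K^{1-p}dS_K=p\int g\,dS_K+O(\delta\Lambda).
\]
By (\ref{var}) and (\ref{mom}),
\[
v(1)-v(0)=\int_0^1\!\!\int g\,dS_{K_t}\,dt=\int g\,dS_K+O(\sqrt\delta\,\Lambda).
\]
Since $p\neq n$, it follows that $|\int g\,dS_K|\leq C\sqrt\delta\,\Lambda$. Using (\ref{mom}) once more, we conclude that
\begin{equation}\label{Pi}
\int_0^1\Pi_{K_t}(g)\,dt\leq C\delta\Lambda^2 .
\end{equation}

Take $\delta$ so small that Lemma 4.1 holds with $\eta=(n+p)/2$. By (\ref{var}), (\ref{gap}) and (\ref{Pi}),
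\[
v'(0)-v'(1)=\int_0^1Q_{K_t}(g)\,dt\geq(n+1-\eta-C\delta)\Lambda^2 .
\]
By (\ref{var}), (\ref{diff}) and (\ref{norms}),
\[
v'(0)-v'(1)=\int g\,d(S_K-S_L)\leq(1-p+C\delta)\Lambda^2 .
\]
Thus $\big(\frac{n+p}2-C\delta\big)\Lambda^2\leq0$, and $\Lambda=0$ if $\delta$ is small enough. Then $g=0$ $S_K$-almost everywhere by (\ref{norms}), and $S_K=S_L$ by (\ref{diff}). Hence $L=K+x$ for some $x$, and $g(u)=x\cdot u$. As $S_K$ is not concentrated on a great subsphere, $x=o$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.1.} Take $\delta$ from Lemma 2, and let $\epsilon_0$ be the number that Lemma 1 gives for this $\delta$. Every solution is within distance $\delta<1$ of $B$, so it has $o$ in its interior. By Lemma 2 there is at most one solution.

Existence follows from Theorem A, after decreasing $\epsilon_0$. For $p<0$ the hypothesis gives $f\in L^{n/(n+p)}$; in case (ii) this is because $\frac1{1+p}>\frac n{n+p}$. For $p\geq0$, test $\mu-\sigma$ with $\max\{0,1-|u\cdot e|/\sqrt{\epsilon_0}\}$. This gives $\mu(e^\perp\cap\Sp)\leq C(n)\sqrt{\epsilon_0}$ for every $e\in\Sp$, while $\mu(\Sp)\geq\sigma(\Sp)-\epsilon_0$. \hfill$\Box$

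\section{\bf Proof of Theorem 1.2}

We construct a solution of small volume and compare it with a variational solution. This strategy is due to Jian, Lu and Wang \cite{JLW}.

Choose $\eta>0$ so small that
\[
f_0(u)=|u_1|^{1-p}(u_1^2+\eta^2)^{\frac{p-1}2}
\]
satisfies $\|f_0-1\|_{L^q}<\epsilon/2$. By Minkowski's theorem and its regularity theory \cite{CY}, there is a smooth origin-symmetric body $M$ with $\det W_M=(u_1^2+\eta^2)^{(p-1)/2}$, where $W_M=\nabla^2h_M+h_MI$. Below, $C$ may depend on $M$ but not on $\tau$.

For $0<\tau<1$ let $E_\tau$ be the centred ellipsoid with semi-axes $1/\tau,1,\dots,1$, and put
\[
s=\tau h_{E_\tau}=(u_1^2+\tau^2|u'|^2)^{1/2},\qquad \max\{\tau,|u_1|\}\leq s\leq1 .
\]
The eigenvalues of $W_{E_\tau}$ are $\tau/s\leq1$, repeated $n-2$ times, and $\tau/s^3$. Let
\[
K_\tau=\rho\,(M+E_\tau),\qquad \rho^{n-p}=\tau^{1-p}.
\]
Then $S_{p,K_\tau}=f_\tau\sigma$, where
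\[
f_\tau=(\tau h_M+s)^{1-p}\det(W_M+W_{E_\tau})
\]
is smooth, even and positive. As $\tau\to0$ we have $f_\tau\to f_0$ on $\{u_1\neq0\}$. Moreover,
\[
f_\tau\leq Cs^{1-p}(1+\tau s^{-3})\leq C(1+s^{-1-p})\leq C(2+|u_1|^{-1-p}).
\]
The right side lies in $L^q$ because $(1+p)q<1$. By dominated convergence, $f_\tau\to f_0$ in $L^q$, so $\|f_\tau-1\|_{L^q}<\epsilon$ for small $\tau$. Since $M\subset CE_\tau$, we also have
\begin{equation}\label{small}
V(K_\tau)\leq C\rho^n/\tau=C\tau^{-\frac{p(n-1)}{n-p}}\to0 .
\end{equation}

For the second solution, following \cite{CW}, maximize the dilation invariant functional
\[
\mathcal{F}(L)=V(L)^{-p/n}\int f_\tau h_L^p\,d\sigma
\]
over origin-symmetric convex bodies, with $\tau$ fixed. If $V(L)=V(B)$, the Blaschke-Santal\'o inequality gives $\int h_L^{-n}d\sigma\leq\sigma(\Sp)$. So the functions $h_L^p$ are uniformly integrable. If the diameters of such bodies tend to infinity, then $h_L^p\to0$ in measure, and hence $\mathcal{F}(L)\to0$. A normalized maximizing sequence is therefore bounded, and a maximizer exists by Blaschke's selection theorem.

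Aleksandrov's variational formula for Wulff shapes \cite[Section 7.5]{Sch}, applied to even perturbations, shows that the $L_p$ surface area measure of a maximizer is a positive multiple of $f_\tau\sigma$. So a dilate $L_\tau$ satisfies $S_{p,L_\tau}=f_\tau\sigma$. By (\ref{basic}),
\[
nV(L_\tau)^{1-p/n}=\mathcal{F}(L_\tau)\geq\mathcal{F}(B)=V(B)^{-p/n}\int f_\tau\,d\sigma .
\]
Thus $V(L_\tau)$ stays bounded away from $0$ as $\tau\to0$. By (\ref{small}), $L_\tau\neq K_\tau$ for small $\tau$. \hfill$\Box$

\end{document}
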